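\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{Symmetric flexes of graphs, edge colourings, and matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every discrete group of isometries of the plane, we determine the complexity of deciding whether a symmetric graph has a flexible symmetric realisation. The problem is either governed by edge colourings and NP-complete, or complete for the existential theory of the reals. The second alternative holds for a single reflection and for doubly periodic graphs, where we also disprove two conjectures of Dewar.
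\end{abstract}

\section*{Introduction}

A graph whose generic realisations in the plane are rigid may still move for special edge lengths, as Dixon~\cite{Dix} observed for $K_{3,3}$. Grasegger, Legersk\'y and Schicho~\cite{GLS} found the exact condition. A connected graph has a flexible realisation if and only if it has a \textit{NAC-colouring}: a colouring of the edges in red and blue, using both colours, in which no cycle has exactly one edge of some colour. Garamv\"olgyi~\cite{Gar} showed that deciding this condition is NP-complete.

The picture is incomplete when the motion has to preserve a symmetry. Colouring criteria are known for finite rotation groups, by Dewar, Grasegger and Legersk\'y~\cite{DGLrot}, and for singly periodic graphs and doubly periodic graphs on a fixed lattice, by Dewar~\cite{Dew}. Two basic cases have remained open. For a reflection, \cite{DGLref} gives a necessary condition and some sufficient conditions, with a gap between them. For doubly periodic graphs whose lattice may deform, Dewar~\cite{Dew} shows that a flex yields a colouring of one of four kinds, and that three of the kinds produce flexes. He conjectures that the remaining kind, called \textit{type 3}, also does.

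We treat all discrete groups $\Gamma$ of plane isometries. Call $\Gamma$ \textit{tame} if it preserves orientation and is not a wallpaper group of type $p1$ or $p2$, and \textit{wild} otherwise. The tame groups are the finite rotation groups, two of the seven frieze groups, and $p3$, $p4$, $p6$. The wild groups are the finite groups with a reflection, the other five frieze groups, and the other fourteen wallpaper groups. Recall that $\ER\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the real solvability of polynomial systems with integer coefficients~\cite{SCM}.

\begin{mainthm}[Thms.~\ref{thm:tame}, \ref{thm:main}]\label{thm:A}
If $\Gamma$ is tame, the graphs with a flexible $\Gamma$-symmetric realisation are characterised by an edge colouring, and recognising them is NP-complete. If $\Gamma$ is wild, recognising them is $\ER$-complete.
\end{mainthm}

Both open cases are wild. So, unless $\mathrm{NP}=\ER$, neither has a characterisation by colourings, or by any other certificate that can be checked in polynomial time. In the periodic case we also obtain unconditional statements.

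\begin{mainthm}[Thm.~\ref{thm:area}, Cor.~\ref{cor:dewar}]
Among the doubly periodic graphs that have type 3 colourings and no others, some are flexible and some are not. In particular, Conjectures 6.13 and 6.14 of~\cite{Dew} are false. On the other hand, colourings do characterise the existence of a flex that changes the area of the fundamental domain.
\end{mainthm}

We use the method of~\cite{GLS}, which records the orders of the edge vectors at the points at infinity of a motion. For tame groups, the data at one well-chosen point can be turned back into a motion. For wild groups we build graphs in which no single point suffices, and in which the points at infinity together must represent a prescribed matroid over $\R$. Real algebraic hardness is known for the rigidity of a linkage with \textit{given} edge lengths~\cite{Abel}. Here the lengths are not given, so the graph alone has to exclude all degenerate choices.

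\section{Symmetric flexes and tropical flexes}

We identify the plane with $\C$, and fix a discrete group $\Gamma$ of isometries together with a finite generating set. A \textit{$\Gamma$-graph} is a connected simple graph $G$ with at least one edge on which $\Gamma$ acts, freely on the vertices and with finitely many orbits of vertices and edges. As an input, it is given by representatives of the vertex orbits and a list of edges $(v,gv')$, where $g$ is a word in the generators.

A homomorphism $\rho$ from $\Gamma$ to the isometry group is \textit{admissible} if $\rho(g)=AgA^{-1}$ for some invertible real affine map $A$. Thus, when $\Gamma$ has translations, their lattice may deform but may not degenerate.

\begin{defn}
A \textit{realisation} of a $\Gamma$-graph $G$ is an admissible $\rho$ with a map $p\colon V(G)\to\C$ such that $p(gv)=\rho(g)p(v)$, and such that $z_e=p(v')-p(v)$ is nonzero for every edge $e=(v,v')$. A \textit{flex} is a continuous family of realisations over an interval in which every $|z_e|$ is constant and some ratio $z_e/z_f$ is not. If a flex exists, $G$ is \textit{flexible}.
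\end{defn}

Since $G$ is connected, the condition on the ratios says that the realisations are not all congruent. As in~\cite{GLS,Dew,DGLref}, non-adjacent vertices may coincide. For a reflection and for $p1\cong\Z^2$ we recover the notions of flexibility in~\cite{DGLref} and~\cite{Dew}. Dewar asks only that the initial lattice be nondegenerate, but this makes no difference: restrict the motion to a short interval in which it first leaves the initial congruence class.

The realisations with given edge lengths form a semialgebraic set. Two points in one component of such a set are joined by a semialgebraic path, and such a path is piecewise analytic~\cite{BCR}. Hence a flexible graph has an \textit{algebraic} flex, whose coordinates are real analytic functions of $t$ on an open interval and are algebraic over $\R(t)$. Together with $t$, these coordinates generate over $\C$ a function field $K$ in one variable, closed under complex conjugation.

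A \textit{place} is a discrete valuation $\nu$ of $K$ that is trivial on $\C$. Every nonconstant element of $K$ has a zero and a pole. We call $f\in K$ a \textit{rotor} if $|f|$ is a positive constant, and write $f\sim f'$ if $f/f'$ is constant. So $f\sim f'$ exactly when $\nu(f)=\nu(f')$ at every place.

Say that a finite list of real numbers is \textit{balanced} if its minimum and its maximum are each attained at least twice. A balanced list of length three is constant. A balanced list of length four splits into two pairs of equal numbers, so any three of its entries determine the fourth. The next lemma is the basic observation of~\cite{GLS}.

\begin{lem}\label{lem:rotor}
\begin{enumerate}[label=(\alph*)]
\item If rotors satisfy $\sum_k a_kf_k=0$ with all $a_k\in\C^*$, then the list $(\nu(f_k))_k$ is balanced at every place $\nu$.
\item If $f,f',f''$ are rotors and $f\in\spn_\C(f',f'')$, then $f\sim f'$ or $f\sim f''$.
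\end{enumerate}
\end{lem}

\begin{proof}
The minimum is attained twice by the ultrametric inequality. Since $\nu(\ol{f_k})=-\nu(f_k)$, the conjugate relation gives the same for the maximum. In (b), either a coefficient vanishes and the claim is clear, or (a) applies to a list of length three.
\end{proof}

\begin{defn}
A \textit{tropical flex} of a graph is a real function on its edges that is balanced on every cycle.
\end{defn}

Each place of an algebraic flex gives the tropical flex $e\mapsto\nu(z_e)$. NAC-colourings are the tropical flexes whose image is $\{0,1\}$.

\begin{prop}\label{prop:member}
For every $\Gamma$, deciding whether a $\Gamma$-graph is flexible is in $\ER$.
\end{prop}

\begin{proof}
Fix an edge $(v_0,v_1)$, and let $Y\subset\R^N$ be the set of realisations with $p(v_0)=0$ and $p(v_1)>0$. The coordinates describe $\rho$ on the generators and $p$ on the orbit representatives and on the vertices met in evaluating the words of the input. Up to affine conjugacy $\Gamma$ has algebraic entries, so admissibility is expressed by one fixed formula with integer coefficients. Thus $Y$ has a description of polynomial size.

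The map $p$ takes at least two values and the orientation type of $\rho(g)$ is fixed, so $p$ determines $\rho$. Hence $G$ is flexible if and only if the edge length map on $Y$ has an infinite fibre. Consider the set of $(N+1)$-tuples of points of $Y$ with equal edge lengths. Its dimension is at most $N$ if all fibres are finite, and at least $N+1$ otherwise. By Koiran's theorem~\cite{Koi}, deciding whether a semialgebraic set given with integer coefficients has at least a given dimension is in $\ER$.
\end{proof}

\section{Orientation-preserving groups and colourings}

In this section $\Gamma$ preserves orientation. Write $g(z)=\chi(g)z+b(g)$, and let $T=\ker\chi$ be the translation subgroup, which has finite index. The linear part of an admissible $\rho$ is $\chi$ or $\ol\chi$. It is constant along a flex, so after reflecting the plane we may assume that it is $\chi$.

For a $\Gamma$-graph $G$, let $X$ be the space of pairs of maps $p\colon V(G)\to\C$ and $\beta\colon\Gamma\to\C$ with
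\[
\beta(gh)=\beta(g)+\chi(g)\beta(h),\qquad p(gv)=\chi(g)p(v)+\beta(g).
\]
This complex vector space has finite dimension. An edge $e=(v,v')$ gives the linear form $\ell_e=p(v')-p(v)$ on $X$, and $\ell_{ge}=\chi(g)\ell_e$. For a set $F$ of edges, let $\langle F\rangle$ be the span of the forms $\ell_e$ with $e\in F$. A translation $g\in T$ gives the form $L_g=\beta(g)=p(gv)-p(v)$. It lies in $\langle E(G)\rangle$ because $G$ is connected.

\begin{lem}\label{lem:adm}
The representation $\rho(g)z=\chi(g)z+\beta(g)$ is admissible if and only if $\beta$ takes a basis of $T$ to $\R$-linearly independent numbers. If $\Gamma$ is tame and $g_0\in T$ is not the identity, this is equivalent to $\beta(g_0)\neq0$.
\end{lem}

\begin{proof}
The first condition is clearly necessary. Suppose it holds, and choose an invertible $\R$-linear map $A_0$ with $A_0b=\beta$ on $T$, taking the identity if $T$ is trivial. It commutes with $\chi(\Gamma)$. Indeed, if $T$ has rank one then $\chi=\pm1$. If $T$ has rank two, use that $\beta(hgh^{-1})=\chi(h)\beta(g)$ for $g\in T$, and likewise for $b$.

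Now $\beta-A_0b$ is a cocycle of the finite group $\Gamma/T$. By averaging, it equals $(1-\chi)c$ for some $c\in\C$. So $\rho$ is conjugation by $z\mapsto A_0z+c$.

The second claim is clear in rank one. In rank two, the linear map taking $b|_T$ to $\beta|_T$ commutes with a rotation of order at least three, so it is multiplication by a complex number.
\end{proof}

\begin{defn}
A \textit{$\Gamma$-colouring} of $G$ is a partition $E(G)=R\sqcup B$ into nonempty $\Gamma$-invariant sets such that $\ell_e\notin\langle B\rangle$ for $e\in R$ and $\ell_e\notin\langle R\rangle$ for $e\in B$.
\end{defn}

\begin{example}
If $\Gamma$ is trivial, then $\ell_e\in\langle B\rangle$ means that the ends of $e$ are joined by a path in $B$. So $\Gamma$-colourings are NAC-colourings.
\end{example}

Colourings and motions are related in both directions. Given a $\Gamma$-colouring, choose generic vectors $x\in\langle B\rangle^\perp$ and $y\in\langle R\rangle^\perp$ in $X$. Along the path
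\begin{equation}\label{eq:path}
x+e^{it}y,
\end{equation}
the edge vectors in $R$ are nonzero constants and those in $B$ are nonzero multiples of $e^{it}$. So this path is a flex on any interval where it is admissible.

Conversely, view an algebraic flex as an element $z\in X\otimes K$. Call a place $\nu$ \textit{active} if the values $\nu(z_e)$ are not all equal. Active places exist because some ratio $z_e/z_f$ is nonconstant. For such a place, choose $s$ so that both of the sets
\begin{equation}\label{eq:threshold}
R=\{e\mid\nu(z_e)\le s\},\qquad B=\{e\mid\nu(z_e)>s\}
\end{equation}
are nonempty. They are $\Gamma$-invariant, and
\begin{equation}\label{eq:bounds}
\nu(\ell(z))>s\ \text{ for }\ell\in\langle B\rangle,\qquad
\nu\big(\ol{\ell(z)}\big)\ge-s\ \text{ for }\ell\in\langle R\rangle.
\end{equation}
Applying this to the forms $\ell_e$ shows that $(R,B)$ is a $\Gamma$-colouring.

\begin{thm}\label{thm:tame}
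Let $\Gamma$ be tame. If $\Gamma$ is finite, a $\Gamma$-graph is flexible if and only if it has a $\Gamma$-colouring. If $\Gamma$ is infinite, fix a nontrivial translation $g_0\in\Gamma$ and put $L=L_{g_0}$. Then a $\Gamma$-graph is flexible if and only if it has a $\Gamma$-colouring with $L\notin\langle R\rangle\cap\langle B\rangle$.
\end{thm}

For finite groups and for $\Z$ this restates results of~\cite{GLS,DGLrot,Dew}. The proof below covers all tame groups at once.

\begin{proof}
The finite case follows from the discussion above and Lemma~\ref{lem:adm}, so let $\Gamma$ be infinite. Given a colouring as stated, $L(x)$ and $L(y)$ are not both zero. Hence \eqref{eq:path} is admissible for all but at most one value of $e^{it}$.

Given an algebraic flex, consider the nonzero element $|L(z)|^2$ of $K$. We claim that some active place has $\nu(|L(z)|^2)\le0$. If $|L(z)|^2$ is constant, any active place works. Otherwise take a pole. If all the values $\nu(z_e)$ were equal to one number $s$ there, then $L\in\langle E(G)\rangle$ would give $\nu(|L(z)|^2)\ge s-s=0$. So the pole is active.

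Use this place in~\eqref{eq:threshold}. If $L$ lay in both $\langle R\rangle$ and $\langle B\rangle$, then \eqref{eq:bounds} would give $\nu(|L(z)|^2)>0$, a contradiction.
\end{proof}

For $p1$ and $p2$ a similar argument applies to the area. Let $g_1,g_2$ be a basis of $T$, and put $L_j=L_{g_j}$ and $\omega(x,y)=L_1(x)L_2(y)-L_2(x)L_1(y)$.

\begin{thm}\label{thm:area}
Let $\Gamma$ be $p1$ or $p2$. A $\Gamma$-graph has a flex along which the area of the fundamental parallelogram is not constant if and only if it has a $\Gamma$-colouring such that $\omega$ does not vanish identically on $\langle B\rangle^\perp\times\langle R\rangle^\perp$.
\end{thm}

\begin{proof}
Here $\chi=\pm1$, so $X$ and all our forms are defined over $\R$. The area at $z\in X$ is $|\omega(z,\ol z)|/2$. Given the colouring, take $x,y$ in~\eqref{eq:path} real and generic. The area is then $|\omega(x,y)\sin t|$, and we get the required flex for $0<t<\pi$.

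Conversely, we may choose an algebraic flex with nonconstant area, and a pole $\nu$ of $\omega(z,\ol z)$. Replace $X$ by its quotient by the common kernel of the $\ell_e$, on which $L_1$ and $L_2$ vanish.

Choose a basis $(\ell_{e_k})$ of $X^*$ greedily, going through the edges in decreasing order of $\nu(z_e)$, and let $(x_k)$ be the dual basis. Then $\ell_e(x_k)=0$ whenever $\nu(z_e)>\nu(z_{e_k})$. Choose $(\ell_{f_l})$ and $(y_l)$ in the same way using the increasing order. Then $\ell_e(y_l)=0$ whenever $\nu(z_e)<\nu(z_{f_l})$. We have
\[
\omega(z,\ol z)=\sum_{k,l}z_{e_k}\ol{z_{f_l}}\,\omega(x_k,y_l).
\]
Since $\nu$ is a pole, there are $k,l$ with $\nu(z_{e_k})<\nu(z_{f_l})$ and $\omega(x_k,y_l)\ne0$. Take $s=\nu(z_{e_k})$ in~\eqref{eq:threshold}. Then $x_k\in\langle B\rangle^\perp$ and $y_l\in\langle R\rangle^\perp$, as required.
\end{proof}

\section{Systems of rotors and their graphs}

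Now let $\Gamma$ be arbitrary. If it has orientation-reversing elements, fix one such generator $h$. We next describe a class of conditions on rotors that a graph can impose, whatever its edge lengths are.

\begin{defn}
A \textit{system} is a finite set of variables, one of which is denoted $\one$, with finitely many constraints of two kinds.
\begin{itemize}
\item A \textit{linear constraint} is an element $g\in\Gamma$ and a list of variables $f_1,\dots,f_m$, where $m\ge3$ and repetitions are allowed.
\item A \textit{mirror constraint} is a pair of variables $(f,f')$. These are allowed only if $h$ exists.
\end{itemize}
We require that every generator occurs in a linear constraint, and that $(\one,\one)$ is a mirror constraint if $h$ exists.

A \textit{solution} is an algebraic family of admissible representations $\rho$ and points $q\in\C$, with a rotor for each variable, such that:
\begin{itemize}
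\item for each linear constraint, $\rho(g)q-q=\sum_k a_kf_k$ for some constants $a_k\in\C^*$;
\item for each mirror constraint, $f'\sim\rho(h)_*f$, where $\rho(h)_*$ is the linear part of $\rho(h)$.
\end{itemize}
It is \textit{trivial} if all its rotors are proportional.
\end{defn}

Conjugating by a moving similarity of constant ratio, we may always assume that the rotor $\one$ is the constant $1$. A mirror constraint $(f,f')$ then says that $f'\sim\ol f$.

We use two abbreviations. We say that $f_1,\dots,f_m$ are \textit{fully dependent} for the linear constraint with this list and $g=\mathrm{id}$. Also, every complex number is a sum of three nonzero ones, so listing a variable three times makes its coefficient arbitrary. Therefore
\[
f\in\spn(f_1,\dots,f_m)\qquad\text{and}\qquad\rho(g)q-q\in\spn(f_1,\dots,f_m)
\]
are linear constraints.

A \textit{tropical solution} is a real function $\nu$ on the variables that vanishes at $\one$ and is balanced on the list of every linear constraint with $g=\mathrm{id}$. For the constraint $f\in\spn(f_1,\dots,f_m)$ this means that $\min_k\nu(f_k)\le\nu(f)\le\max_k\nu(f_k)$. By Lemma~\ref{lem:rotor}, each place of a solution gives a tropical solution.

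To turn systems into graphs we need a way to make two edges rotate together. We use a chain of triangular prisms, a version of Kempe's translator~\cite{Kem}; compare also the constructions in~\cite{Gar,DGLref}. Let $e\ne e'$ be edges, and let $y_0,\dots,y_r$ be a path from an end of $e$ to an end of $e'$, where $r\ge0$. To \textit{tie} $e$ to $e'$, we add:
\begin{itemize}
\item new vertices $y_j',y_j''$ and the triangle $y_jy_j'y_j''$, for $0\le j\le r$;
\item the edges $y_j'y_{j+1}'$ and $y_j''y_{j+1}''$, for $0\le j<r$;
\item an edge from $y_0'$ to the other end of $e$, and one from $y_r'$ to the other end of $e'$.
\end{itemize}

\begin{lem}\label{lem:tie}
In every tropical flex of the new graph, $y_j'y_{j+1}'$ and $y_j''y_{j+1}''$ have the same value as $y_jy_{j+1}$. The edge $e'$ and all other new edges have the same value as $e$.
\end{lem}

\begin{proof}
A tropical flex is constant on each triangle. Let $\alpha,\alpha'$ be its values on two consecutive triangles of the chain. Any two of the three edges between these triangles lie on a $4$-cycle with one edge from each triangle. If $\alpha\neq\alpha'$, the three edges would have pairwise distinct values in $\{\alpha,\alpha'\}$, which is impossible. So $\alpha=\alpha'$, and the same $4$-cycles show that the three edges have equal values. Finally, $e$ lies in a triangle with $y_0y_0'$, and $e'$ lies in one with $y_ry_r'$.
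\end{proof}

Given a system $\Sigma$, we define a $\Gamma$-graph $G(\Sigma)$. Every vertex and edge below is added together with a free $\Gamma$-orbit of copies.
\begin{enumerate}
\item Take a vertex $o$, and a pendant edge $e_f$ at $o$ for each variable $f$.
\item For each linear constraint $(g;f_1,\dots,f_m)$, join $o$ to $go$ by a path of $m$ edges through new vertices. This is a cycle if $g=\mathrm{id}$. Tie $e_{f_k}$ to the $k$-th edge along the initial segment of the path.
\item For each mirror constraint $(f,f')$, tie $e_{f'}$ to $he_f$ along a path from $o$ to $ho$ built in step 2.
\end{enumerate}
The graph is connected because all generators occur in step 2. It can be constructed in polynomial time.

\begin{prop}\label{prop:encode}
The graph $G(\Sigma)$ is flexible if and only if $\Sigma$ has a nontrivial solution.
\end{prop}

\begin{proof}
Given an algebraic flex, put $q=p(o)$ and assign $z_{e_f}$ to the variable $f$. By Lemma~\ref{lem:tie}, applied at every place, tied edges have proportional vectors. So we get a solution. Moreover, every edge vector is proportional to some $z_{ge_f}=\rho(g)_*z_{e_f}$.

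Suppose the solution were trivial. Then every edge vector would be proportional to some $\rho(g)_*z_{e_\one}$. If $g$ preserves orientation, $\rho(g)_*$ is a constant rotation. If it does not, then $g=g'h$ with $g'$ preserving orientation, and $\rho(h)_*z_{e_\one}\sim z_{e_\one}$. So all edge vectors would be proportional, contrary to the definition of a flex.

Conversely, take a nontrivial solution. Put $p(o)=q$, give $e_f$ the vector $f$, and give the $k$-th edge of each constraint path the vector $a_kf_k$. The path then ends at $\rho(g)q$, as it must. In a tie of $e$ to $e'$ we have $z_e\sim z_{e'}$, and we put
\[
p(y_j')=p(y_j)+c'z_e,\qquad p(y_j'')=p(y_j)+c''z_e
\]
with generic constants $c',c''$. Extend $p$ equivariantly. All edges have constant nonzero length, so this is a flex.
\end{proof}

\section{Matroids and the main theorem}

Let $M$ be a simple matroid of rank three on a set $E$. It is \textit{representable} over $\R$ if there are distinct points $P_a\in\R^2$, $a\in E$, whose collinear triples are exactly the non-bases. Deciding real representability of a rank three matroid from its list of bases is $\ER$-complete. This was proved by Kim, de Mesmay and Miltzow~\cite{KMM}, following Mn\"ev's universality theorem~\cite{Mne}. Deleting loops and parallel elements does not affect representability, and neither does adding a point in general position. So the problem remains hard for simple matroids with $|E|=2s$ even, and we consider only these.

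Take the variables $\one$, $u_a$ and $u_{ab}=u_{ba}$ for distinct $a,b\in E$. For all distinct $a,b,c\in E$, impose the following constraints.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\one,u_a,u_b,u_{ab}$ are fully dependent.
\item\label{M2} $\one\in\spn(u_a,u_{ac},u_b,u_{bc})$.
\item\label{M3} $u_{ab}\in\spn(\one,u_{bc},u_{ca})$ if $\{a,b,c\}$ is not a basis.
\item\label{M4} $u_a\in\spn(\one,u_{ab},u_{bc},u_{ca})$ if $\{a,b,c\}$ is a basis.
\end{enumerate}

\begin{lem}\label{lem:trop}
In a tropical solution of \ref{M1}--\ref{M4}, at most one of the numbers $\nu(u_a)$ is nonzero, and $\nu(u_{ab})=\nu(u_a)+\nu(u_b)$.
\end{lem}

\begin{proof}
By \ref{M1}, if $\nu(u_b)=0$ then $\nu(u_{ab})=\nu(u_a)$. If $\nu(u_a)$ and $\nu(u_b)$ are both nonzero, then they have a common value $\alpha$ and $\nu(u_{ab})=0$. We must exclude this second case.

If some $c$ has $\nu(u_c)=0$, then all four variables on the right of \ref{M2} have value $\alpha\neq0$, a contradiction. Otherwise every $u_c$ has value $\alpha$ and every $u_{cd}$ has value $0$. This contradicts \ref{M4} for any basis.
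\end{proof}

The intended solutions are built from the rotors
\begin{equation}\label{eq:mobius}
u_a=\frac{t-\zeta_a}{t-\ol{\zeta_a}},\qquad u_{ab}=u_au_b\qquad(t\in\R),
\end{equation}
where the $\zeta_a$ are non-real and the sets $\{\zeta_a,\ol{\zeta_a}\}$ are pairwise disjoint. Put $P_a=(\re\zeta_a,|\zeta_a|^2)$. These points are distinct, and any distinct points above the parabola $y=x^2$ arise in this way.

\begin{lem}\label{lem:calc}
The rotors \eqref{eq:mobius} satisfy \ref{M1} and \ref{M2}. They satisfy \ref{M3} and \ref{M4} if and only if the points $P_a$ represent $M$.
\end{lem}

\begin{proof}
The functions $1$ and $u_a$, $a\in E$, are linearly independent because their poles are distinct. Partial fractions give
\[
u_au_b=\kappa_{ab}+k_{ab}u_a+k_{ba}u_b,\qquad
k_{ab}=\frac{\ol{\zeta_a}-\zeta_b}{\ol{\zeta_a}-\ol{\zeta_b}}\ne0 .
\]
Setting $t=\zeta_a$ shows that $\kappa_{ab}=-k_{ba}u_b(\zeta_a)\neq0$. This proves \ref{M1}.

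Next, $\spn(1,u_c)$ consists of all polynomials of degree at most one divided by $t-\ol{\zeta_c}$. Hence
\begin{equation}\label{eq:shift}
\frac{t-\zeta_a}{t-\ol{\zeta_c}}=u_a\cdot\frac{t-\ol{\zeta_a}}{t-\ol{\zeta_c}}\in\spn(u_a,u_au_c).
\end{equation}
The constant $1$ is a combination of this function and its analogue for $b$. This proves \ref{M2}.

Modulo constants, $u_{ab},u_{bc},u_{ca}$ are expressed in terms of $u_a,u_b,u_c$ by the rows of
\[
\begin{pmatrix}k_{ab}&k_{ba}&0\\0&k_{bc}&k_{cb}\\k_{ac}&0&k_{ca}\end{pmatrix}.
\]
Any two rows are independent. If the matrix is invertible, the inclusion in \ref{M4} holds and that in \ref{M3} fails. If it is singular, the inclusion in \ref{M3} holds. That in \ref{M4} then fails, because the first and third rows span the row space and $(1,0,0)$ is not a combination of them.

The determinant is $k_{ab}k_{bc}k_{ca}+k_{ba}k_{cb}k_{ac}=(\Pi+\ol\Pi)/\Delta$, where
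\[
\Pi=(\ol{\zeta_a}-\zeta_b)(\ol{\zeta_b}-\zeta_c)(\ol{\zeta_c}-\zeta_a),\qquad
\Delta=(\ol{\zeta_a}-\ol{\zeta_b})(\ol{\zeta_b}-\ol{\zeta_c})(\ol{\zeta_c}-\ol{\zeta_a}).
\]
Write $\zeta_a=x_a+iy_a$. With sums and products taken cyclically over $a,b,c$,
\[
\re\Pi=\prod(x_a-x_b)-\sum(x_a-x_b)(y_b+y_c)(y_c+y_a)=-\sum(x_a-x_b)(x_c^2+y_c^2).
\]
Here we used that $\prod(x_a-x_b)=-\sum(x_a-x_b)x_c^2$, and that $(y_b+y_c)(y_c+y_a)-y_c^2$ is symmetric in $a,b,c$. The last sum vanishes exactly when $P_a,P_b,P_c$ are collinear.
\end{proof}

\begin{prop}\label{prop:matroid}
If $M$ is representable over $\R$, then \ref{M1}--\ref{M4} are satisfied by rotors of the form~\eqref{eq:mobius}. Conversely, if they are satisfied by any rotors with $\one=1$ and with at least two of the $u_a$ nonconstant, then $M$ is representable over $\R$.
\end{prop}

\begin{proof}
For the first claim, translate a representation so that it lies above the parabola and apply Lemma~\ref{lem:calc}.

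For the second, apply Lemma~\ref{lem:trop} at every place. It shows that the divisors of the $u_a$ have disjoint supports and that $u_{ab}\sim u_au_b$. Let $u_a$ and $u_b$ be nonconstant. If some $u_c$ were constant, \ref{M2} would give $1\in\spn(u_a,u_b)$, contradicting Lemma~\ref{lem:rotor}(b). So every $u_c$ is nonconstant.

Now \ref{M1} is a bilinear relation between $u_a$ and $u_c$, so each $u_c$ is a M\"obius function of $u_a$. Rescale so that $|u_a|=1$, and put $x=i(1+u_a)/(1-u_a)$. This function is real and nonconstant. Each $u_c$ is a M\"obius function of $x$ that maps the real line into a circle centred at $0$. Its zero and pole are therefore conjugate and non-real, that is, $u_c\sim(x-\zeta_c)/(x-\ol{\zeta_c})$.

Every place of $\C(x)$ extends to $K$, so the sets $\{\zeta_c,\ol{\zeta_c}\}$ are pairwise disjoint. By Lemma~\ref{lem:calc} the points $P_c$ represent $M$.
\end{proof}

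It remains to exclude the solutions in which exactly one $u_a$ is nonconstant. This is where wild symmetry is used.

\begin{prop}\label{prop:wild}
Let $\Gamma$ be wild. From $M$ one can construct in polynomial time a system $\Sigma_M$ that has a nontrivial solution if and only if $M$ is representable over $\R$.
\end{prop}

\begin{proof}
In both cases below, $\Sigma_M$ includes \ref{M1}--\ref{M4}.

\smallskip
\textit{Case 1: $\Gamma$ has an orientation-reversing element.}
For each $a\in E$ choose an element $a'\neq a$ and introduce variables $v_a,w_a$. Add the following constraints.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The mirror constraints $(\one,\one)$ and $(u_a,v_a)$.
\item\label{R2} $\one,v_a,u_{a'},w_a$ are fully dependent.
\item\label{R3} $\one\in\spn(u_a,u_{aa'},v_a,w_a)$.
\item\label{R4} $\rho(g)q-q\in\spn(\one)$ for every generator $g$.
\end{enumerate}
Suppose $M$ is representable. Take the rotors \eqref{eq:mobius} from Proposition~\ref{prop:matroid}, and put $\rho(g)=g$, $q=0$, $v_a=\ol{u_a}$ and $w_a=v_au_{a'}$. Then \ref{R1} and \ref{R4} hold. The rotor $v_a$ is obtained from $u_a$ by exchanging $\zeta_a$ and $\ol{\zeta_a}$, so \ref{R2} holds for the same reason as \ref{M1}. By~\eqref{eq:shift}, the span in \ref{R3} contains
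\[
\frac{t-\zeta_a}{t-\ol{\zeta_{a'}}}\qquad\text{and}\qquad\frac{t-\ol{\zeta_a}}{t-\ol{\zeta_{a'}}},
\]
and hence contains $1$.

Conversely, take a nontrivial solution with $\one=1$. If all the $u_a$ were constant, then \ref{M1}, \ref{R1} and \ref{R2} would make every rotor constant. Suppose exactly one $u_a$ is nonconstant. Then $u_{a'}$ is constant, so \ref{M1} and \ref{R2}, read at every place, give $u_{aa'}\sim u_a$ and $w_a\sim v_a\sim\ol{u_a}$. Now \ref{R3} says that $1\in\spn(u_a,\ol{u_a})$, contradicting Lemma~\ref{lem:rotor}(b). So at least two of the $u_a$ are nonconstant, and $M$ is representable.

\smallskip
\textit{Case 2: $\Gamma$ is $p1$ or $p2$.}
We take as generators a basis $g_1,g_2$ of the translations and, for $p2$, a half-turn $g_3$. Write $L_j=\rho(g_j)q-q$ for $j=1,2$. Split $E=E_1\sqcup E_2$ into two sets of size $s$, and fix a cyclic order on $E$.

Let $\mathcal F$ consist of the subsets of $E$ of size at most two and all cyclic intervals, including $E$ itself. We use a variable $u_S$ for each $S\in\mathcal F$, where $u_\varnothing=\one$, $u_{\{a\}}=u_a$ and $u_{\{a,b\}}=u_{ab}$. Add the following constraints.
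\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For each interval $S$ with $|S|\ge3$ and with ends $b,c$, the variables $u_S$, $u_{S\setminus b}$, $u_{S\setminus c}$, $u_{S\setminus\{b,c\}}$ are fully dependent. For $S=E$, the ends are a chosen pair of adjacent elements.
\item\label{P2} For each $a\in E_j$, both $L_j\in\spn(u_S\mid a\in S)$ and $L_j\in\spn(u_S\mid a\notin S)$.
\item\label{P3} For $p2$ only, $\rho(g_3)q-q\in\spn(\one)$.
\end{enumerate}
Suppose $M$ is representable. Take the rotors \eqref{eq:mobius} from Proposition~\ref{prop:matroid} and put $u_S=\prod_{a\in S}u_a$. Multiplying \ref{M1} by $u_{S\setminus\{b,c\}}$ gives \ref{P1}. With $D=\prod_{a\in E}(t-\ol{\zeta_a})$, put
\[
L_1=\frac1D\prod_{a\in E_1}(t-\zeta_a)(t-\ol{\zeta_a}),\qquad
L_2=\frac iD\prod_{a\in E_2}(t-\zeta_a)(t-\ol{\zeta_a}).
\]
For real $t$, the ratio $L_2/L_1$ is nonzero and purely imaginary. So these translation vectors, together with $\rho(g_3)z=-z$ for $p2$, define an admissible $\rho$. With $q=0$, the constraint \ref{P3} holds.

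To check \ref{P2}, consider the space of functions $N/D$ with $\deg N\le2s$. It has dimension $2s+1$ and contains $L_1$, $L_2$ and every $u_S$. The functions $u_S$ along a strictly increasing chain of sets are independent, since each has a new pole.

The $2s$ intervals starting at $a$ form such a chain. Their functions therefore span the hyperplane $N(\zeta_a)=0$. The empty set and the $2s-1$ proper intervals starting just after $a$ form another chain, whose functions span the hyperplane $N(\ol{\zeta_a})=0$. If $a\in E_j$, then $L_j$ lies in both hyperplanes, which proves \ref{P2}.

Conversely, every tropical solution of $\Sigma_M$ satisfies
\begin{equation}\label{eq:additive}
\nu(u_S)=\sum_{a\in S}\nu(u_a)\qquad\text{for all }S\in\mathcal F.
\end{equation}
For $|S|\le2$ this is Lemma~\ref{lem:trop}. Since at most one $\nu(u_a)$ is nonzero, the right-hand side of~\eqref{eq:additive} is balanced on each list in \ref{P1}. Three entries of such a list determine the fourth, so \eqref{eq:additive} follows by induction on $|S|$.

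Hence every solution with $\one=1$ has $u_S\sim\prod_{a\in S}u_a$. If it is nontrivial, some $u_a$ is nonconstant, say with $a\in E_j$. If this were the only one, \ref{P2} would give $L_j\in\C u_a\cap\C=\{0\}$, contradicting admissibility. So $M$ is representable by Proposition~\ref{prop:matroid}.
\end{proof}

\begin{thm}\label{thm:main}
Deciding whether a $\Gamma$-graph is flexible is $\ER$-complete if $\Gamma$ is wild, and NP-complete if $\Gamma$ is tame.
\end{thm}

\begin{proof}
The wild case follows from Propositions~\ref{prop:member}, \ref{prop:encode} and~\ref{prop:wild}.

Let $\Gamma$ be tame. The space $X$ is given by linear equations in the positions of the orbit representatives and the values of $\beta$ on the generators. These equations, and the forms $\ell_e$ and $L$, have coefficients in a fixed cyclotomic field. So the criterion of Theorem~\ref{thm:tame} can be checked in polynomial time for a given colouring, and the problem is in NP.

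For hardness we reduce from 3-SAT. Take the variables $\one$ and $\tau$, and one variable for each literal. Require that:
\begin{itemize}
\item each literal lies in $\spn(\one,\tau)$;
\item $\one$ and $\tau$ lie in the span of each pair of opposite literals;
\item $\tau$ lies in the span of the literals of each clause;
\item $\rho(g)q-q\in\spn(\one)$ for every generator $g$.
\end{itemize}
A satisfying assignment gives a nontrivial solution with $\rho$ and $q$ constant. Indeed, let $\tau$ be any nonconstant rotor, and assign $\tau$ to the true literals and $1$ to the false ones. Conversely, a nontrivial solution has $\tau\not\sim\one$. By Lemma~\ref{lem:rotor}(b), each literal is proportional to $\one$ or to $\tau$. The constraints then say that the literals proportional to $\tau$ form a satisfying assignment. Now apply Proposition~\ref{prop:encode}.
\end{proof}

\begin{remark}
In Case 1 of Proposition~\ref{prop:wild}, the constraints \ref{R1} and \ref{R4} keep $\rho$ fixed up to congruence. So for groups with a reflection or a glide reflection, the problem remains $\ER$-hard when the lattice is not allowed to deform. This contrasts with Dewar's colouring criterion for $p1$ on a fixed lattice.
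\end{remark}

\section{Periodic graphs and type 3 colourings}

Let $\Gamma=p1=\Z g_1\oplus\Z g_2$. We recall the terminology of~\cite{Dew}. A closed walk in the quotient $G/\Gamma$ lifts to a walk from some vertex $v$ to $gv$, and $g$ is its \textit{gain}. A red-blue colouring of the edges of the quotient is an \textit{NBAC-colouring} if it uses both colours and no closed walk of gain zero has exactly one edge of some colour. It is of \textit{type 3} if there is a nonzero $\alpha\in\Gamma$ such that:
\begin{itemize}
\item for each colour, the gains of the closed walks of that colour generate a nontrivial subgroup of $\Z\alpha$;
\item no closed walk with exactly one edge of some colour has its gain in $\Z\alpha$.
\end{itemize}
The other three kinds of colouring in~\cite{Dew} are called \textit{fixed lattice}, \textit{type 1} and \textit{type 2}. We need only one consequence of their definitions: no nonzero gain occurs for both a red and a blue closed walk.

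Conjecture 6.13 of~\cite{Dew} states that a graph with a type 3 colouring is flexible. Conjecture 6.14 states that such a graph either has a colouring of one of the other three kinds, or has gains that generate a group of rank less than two. The latter never happens when $G$ is connected.

\begin{thm}\label{thm:type3}
For every $M$, the NBAC-colourings of $G(\Sigma_M)/\Gamma$ are, up to exchanging the colours, in bijection with the elements of $M$. Each is of type 3 and of none of the other three kinds.
\end{thm}

\begin{proof}
An NBAC-colouring lifts to a $\Gamma$-invariant tropical flex $\nu$ with image $\{0,1\}$, and we may assume that $\nu(e_\one)=0$. By Lemma~\ref{lem:tie}, $\nu$ is determined by its values on the edges $e_f$, and these values form a tropical solution. By Lemma~\ref{lem:trop} and~\eqref{eq:additive}, there is a unique $a\in E$ such that $\nu(u_S)=1$ exactly when $a\in S$. Say $a\in E_j$. The two paths that \ref{P2} gives for $a$ are then monochromatic, have different colours, and both have gain $g_j$. So the colouring is of none of the other three kinds.

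It remains to show that each $a$ gives a type 3 colouring. By symmetry, let $a\in E_1$. Put $u_S=e^{it}$ if $a\in S$ and $u_S=1$ otherwise, and put
\[
L_1=0,\qquad L_2=1+e^{it}.
\]
All the constraints hold. In \ref{M1} and \ref{P1}, the four rotors form two equal pairs. In \ref{M2}--\ref{M4}, the rotor on the left equals one on the right. In \ref{P2} there is nothing to check for $L_1$. For $b\in E_2$, both spans contain $1$ and $e^{it}$, as the sets $\{b\},\{a,b\}$ and $\varnothing,\{a\}$ show.

This lattice is degenerate, but the construction in the second half of the proof of Proposition~\ref{prop:encode} still applies. It gives an equivariant family in which each edge vector is a nonzero constant or a nonzero multiple of $e^{it}$. Colour the edge red in the first case and blue in the second.

Along a closed walk of gain $k_1g_1+k_2g_2$, the edge vectors add up to $k_2(1+e^{it})$. So its red edges add up to $k_2$ and its blue edges to $k_2e^{it}$. If the walk is monochromatic, then $k_2=0$. If it has exactly one edge of some colour, then $k_2\neq0$. As before, both colours have a closed walk of gain $g_1$. Thus the colouring is of type 3, with $\alpha=g_1$.
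\end{proof}

The colourings of $G(\Sigma_M)$ therefore have the same description for every $M$, while the graph is flexible only when $M$ is representable.

\begin{cor}\label{cor:dewar}
Conjectures 6.13 and 6.14 of~\cite{Dew} are false. Moreover, there are flexible doubly periodic graphs whose NBAC-colourings are all of type 3 and of no other kind.
\end{cor}

\begin{proof}
Let $M$ be the Fano matroid with one further point in general position. It is not representable over $\R$, so $G(\Sigma_M)$ is not flexible by Propositions~\ref{prop:encode} and~\ref{prop:wild}. By Theorem~\ref{thm:type3}, this graph is a counterexample to both conjectures. For the second statement, let $M$ consist of four points in general position.
\end{proof}

\end{document}
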